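\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Rb}{\overline{R}}
\renewcommand{\det}{\operatorname{det}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\CW}{\operatorname{CW}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\pr}{\operatorname{pr}}
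\newcommand{\adj}{\operatorname{adj}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}

\begin{document}

\begin{center}
{\bf\Large The Main Conjecture and the Bloch-Kato Conjecture\\[.5ex]
for Dirichlet Characters by Induction on Minors}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

The Bloch-Kato conjecture \cite{BK} expresses the leading term of a motivic
$L$-function at an integer through regulators and Galois cohomology. Iwasawa's
main conjecture gives a cohomological description of a $p$-adic $L$-function.
Huber and Kings \cite{HK} established both for all Dirichlet characters. This
paper gives a simpler proof of their theorem.

\medskip
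\noindent{\bf Theorem \ref{mc}, \ref{main}:}
{\it For every Dirichlet character $\chi$ and every odd prime $p$, the main
conjecture is true, both in its form with cyclotomic elements and in its form
with the $p$-adic $L$-function. For every $r\in\Z$, the Bloch-Kato conjecture for
$L(\chi,r)$ is true away from the prime $2$.}
\medskip

The hard step is a divisibility. Huber and Kings take it from the general theory
of Euler systems \cite{Ru2}. That theory bounds too small a module when there are
trivial zeros, so they strengthen the bound by a study of three further Iwasawa
modules. We replace both the theory and its correction by a short computation
with determinants.

The idea is as follows. The Iwasawa cohomology of a real cyclotomic field is
computed by one $d\times(d+1)$ matrix $A$. The cyclotomic element lies in the
kernel of $A$, so it is $\lambda$ times the vector of maximal minors, for some
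fraction $\lambda$. The divisibility says that $\lambda$ is integral. Clearly the
minors of size $d$ are denominators for $\lambda$. Adjoining an auxiliary prime to
the level borders $A$ by one row and one column, and Chebotarev's theorem lets us
prescribe them. Expanding a bordered minor shows that the minors of size $d-1$ are
denominators too, then those of size $d-2$, and so on. The minor of size $0$ is
$1$.

No Kolyvagin derivative classes are constructed. The induction uses no duality,
no congruences between cyclotomic units and no information on $\mu$-invariants.
It takes place over the whole group ring, so it does not matter whether $p$
divides the order of $\chi$. The local factors which it produces, including those
of trivial zeros, are removed by elementary algebra.

The rest of the proof becomes shorter as well. To see that $\lambda$ is a unit we
may work modulo maximal ideals, where the classical formula for the relative class
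number suffices. One computation with the Coleman map then gives both the second
form of the main conjecture and the compatibility with the functional equation. The
equivariant Bloch-Kato conjecture and the equivariant functional equation, which
are intermediate steps in \cite{HK}, are not needed.

We quote the following results. All of them are also used in \cite{HK}.
\begin{enumerate}
\item Class field theory, the standard theorems of Galois cohomology, and the fact
that the class groups in a $\Z_p$-tower form a torsion module.
\item The analytic class number formula.
\item Coleman's exact sequence and Kato's explicit reciprocity law
(theorems \ref{coleman} and \ref{kato}).
\item The theorems of Borel and Soul\'e that enter the statement of the conjecture,
and the regulators of cyclotomic classes in $K$-theory (theorem \ref{bhw}).
\item Brumer's theorem on Leopoldt's conjecture, used only in section \ref{zeros}.
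\end{enumerate}

The main conjecture over $\Q$ is due to Mazur and Wiles \cite{MW}. The proof by
Euler systems goes back to Thaine, Kolyvagin and Rubin \cite{Th,Ko,Ru1}, and was
extended to all abelian fields by Greither \cite{Gr}. Burns and Greither \cite{BG}
proved an equivariant version using the vanishing of $\mu$, and deduced the
equivariant Bloch-Kato conjecture for $r\leq0$; see also \cite{Fl}. Bullach, Burns,
Daoud and Seo \cite{BBDS} simplified the descent at $r=0$, taking an
Iwasawa-theoretic divisibility as input. Divisibilities over group rings without
$\mu=0$ are obtained by Bullach and Burns \cite{BB} and by Sakamoto and Kurihara
\cite{SK}, by means of Kolyvagin systems.

The closest work in method is that of Xu \cite{Xu}, who builds on work of Fan and
Wan and on a manuscript released by OpenAI. Xu also lifts a two-term complex to the
group ring of an auxiliary cyclic extension and reads its linear term as a cup
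product. That argument works at the height one prime containing $p$, where Euler
factors are units, and calls on Rubin's theorem at the other primes. The vector of
minors is the basic element of Burns and Sano \cite{BS}. Higher Fitting ideals were
related to Euler systems by Kurihara \cite{Ku}. Our choice of auxiliary primes is
that of Thaine and Rubin, and the use of the $\Z_p$-tower in place of congruences
goes back to \cite{Ru2}. Removing a factor at $p$ by enlarging the decomposition
group is an idea found in \cite{SK}; compare \cite{BBDS}. What is new, to our
knowledge, is the induction in proposition \ref{induction}. The descent follows the
established lines of \cite{BK,Ka,BN,HK,Fl}. In particular, the passage through
$r=1$ in the case of trivial zeros is taken from \cite{HK}.

\medskip
\noindent{\bf Overview:} Section 1 states the Bloch-Kato conjecture and section 2
makes it explicit. Section 3 introduces $\lambda$ and the Coleman map. Section 4
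proves the main conjecture. Its core, sections \ref{aux} and \ref{div}, depends only
on section \ref{elements}. Section 5 deduces the Bloch-Kato conjecture.

\section{The Bloch-Kato conjecture for Dirichlet motives}

\subsection{Characters, realizations and determinants}\label{notation}

Let $p$ be an odd prime and $\zeta_n=\exp(2\pi i/n)$. We identify
$\Gal(\Q(\zeta_n)/\Q)$ with $(\Z/n)^\times$ by $\sigma_b\zeta_n=\zeta_n^b$. For $m$
prime to $p$ put
\[ G_m=\Gal(\Q(\mu_{mp^\infty})/\Q)=(\Z/m)^\times\times\Z_p^\times . \]
It has the direct factor $\Gamma=1+p\Z_p$, with topological generator $\gamma$. Let
$\kappa$ be the cyclotomic character.

Let $\chi$ be a primitive Dirichlet character of conductor $N=mp^a$, with values
in a number field $E$. Fix a place $\pf\mid p$ of $E$ and let $\Oh$ be the ring of
integers of $E_\pf$. We enlarge $E$ when convenient, and write $x\sim y$ if
$x\in\Oh^\times y$. Put $L^{(p)}(\chi,s)=(1-\chi(p)p^{-s})L(\chi,s)$. The Gauss sum
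$\tau(\chi)=\sum_b\chi(b)\otimes\zeta_N^b$ satisfies
$\tau(\chi)\tau(\chi^{-1})=\pm N$.

Let $V(\chi)$ be the Artin motive with $L$-function $L(\chi,s)$. Choose a basis $t$
of its Betti realization and put $t(r)=(2\pi i)^rt$. With our conventions the
Galois group acts on $t$ by $\chi^{-1}$, and $t_\dR=\tau(\chi^{-1})t$ is a basis of
the de Rham realization.

Let $\Lambda=\Oh[[\Gamma]]$. For a continuous character $\rho:G_m\to\Oh^\times$ let
$\rho_\Lambda$ be the product of $\rho$ with the projection
$G_m\to\Gamma\subset\Lambda^\times$. For a character $\rho$ with values in
$\Ah=\Oh$ or $\Lambda$, whose conductor has prime-to-$p$ part $m$, put
\[ C(\rho)=R\Gamma(\Z[1/mp],\Ah(\rho)),\qquad C_p(\rho)=R\Gamma(\Q_p,\Ah(\rho)). \]
Such complexes are perfect, commute with change of coefficients and satisfy local
and global duality \cite[\S1.6]{FK}.

Let $C$ be a perfect complex over $\Ah$. If $C$ is acyclic over the fraction field,
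then $\det^{-1}C$ is a fractional ideal. Its valuation at a height one prime $\qf$ is
$\sum_i(-1)^i\operatorname{length}H^i(C)_\qf$. If the cohomology over the fraction
field is a line in degree $1$, then $\det^{-1}C$ is a lattice in that line.

\begin{lemma}\label{bad}
Let $\rho$ be $\Oh$-valued and ramified at $l\neq p$. Then $R\Gamma(\Q_l,-)$ has
finite cohomology on $\Oh(\rho)$, $\Lambda(\rho_\Lambda)$ and
$\Lambda(\kappa\rho_\Lambda^{-1})$, and its determinant is the unit ideal.
\end{lemma}

\begin{proof}
The inertia group has cohomology only in degree $1$, and the complex is given by
Frobenius minus $1$ on that module. Over $\Oh$ the module is finite, so kernel and
cokernel have equal length. Over $\Lambda$ it is a finite module tensored with
$\Lambda$. Frobenius has infinite order in $\Gamma$, so the map is injective with
finite cokernel.
\end{proof}

\subsection{Statement of the conjecture}

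We use Fontaine's formulation \cite{Fo}. Let $M=V(\chi)(r)$ and
$M^*=V(\chi^{-1})(1-r)$. Their $\pf$-adic realizations contain the lattices
$T=\Oh(\chi^{-1}\kappa^r)$ and $T^*=\Oh(\chi\kappa^{1-r})$, spanned by $t(r)$ and
$t^\vee(1-r)$.

The group $H^0_f(M)$ is $E$ if $\chi=1$ and $r=0$, and is zero otherwise. For
$r\geq1$ let $H^1_f(M)$ be the Galois invariants of
$K_{2r-1}(\Z[\zeta_N])\otimes Et$, and let $\tan(M)=Et_\dR$. Both are zero for
$r\leq0$. The fundamental line is
\begin{multline*}
\Xi(M)=\det H^0_f(M)\otimes\det^{-1}H^1_f(M)\otimes
\det H^0_f(M^*)\otimes\det^{-1}H^1_f(M^*)\\
\otimes\det^{-1}M_B^+\otimes\det\tan(M).
\end{multline*}
By the theorems of Dirichlet and Borel \cite{Bo}, the regulator $r_\infty$ and the
period map give an isomorphism $\theta_\infty:\Xi(M)\otimes\R\to E\otimes\R$.

By Kummer theory and Soul\'e's theorem \cite{So}, the $p$-adic regulator $r_p$
identifies the cohomology of the Selmer complex $R\Gamma_f(\Q,M_\pf)$ in degrees
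$0,1,2,3$ with $H^0_f(M)$, $H^1_f(M)$, $H^1_f(M^*)^\vee$, $H^0_f(M^*)^\vee$, tensored
with $E_\pf$. There is a triangle
\[ R\Gamma_c(\Z[1/mp],M_\pf)\to R\Gamma_f(\Q,M_\pf)\to
M_\pf^+\oplus R\Gamma_f(\Q_p,M_\pf), \]
the local terms at $l\mid m$ being zero. Here
\[ R\Gamma_f(\Q_p,M_\pf)=[D\xrightarrow{(1-\varphi,\mathrm{can})}
D\oplus\tan(M)_\pf],\qquad D=D_{\mathrm{cris}}(M_\pf). \]
Cancelling the two copies of $D$ by the identity map, we obtain
\[ \theta_p:\Xi(M)\otimes_EE_\pf\cong\det R\Gamma_c(\Z[1/mp],M_\pf). \]

\begin{conj}[Bloch-Kato]\label{conj}
Let $L^*(\chi,r)$ be the leading coefficient of $L(\chi,s)$ at $s=r$, and let
$\delta(M)=\theta_\infty^{-1}(L^*(\chi,r)^{-1})$. Then $\delta(M)\in\Xi(M)$, and
$\theta_p(\delta(M))$ generates $\det_\Oh R\Gamma_c(\Z[1/mp],T)$.
\end{conj}

We call this assertion $\BK(\chi,r)$. It is unchanged if one takes another lattice
or inverts more primes \cite{Fo}.

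\subsection{Main theorem}

\begin{thm}\label{main}
$\BK(\chi,r)$ holds for all $\chi$, all $r\in\Z$ and all places $\pf\nmid2$.
\end{thm}

\rem The conjecture is additive and can be checked after extending coefficients.
So the theorem covers every Artin motive that splits over an abelian extension of
$\Q$.

\section{First reductions}

\subsection{Explicit forms of the conjecture}

Put $e(M)=\det(1-\varphi\mid D)=1-\chi(p)p^{-r}$. It vanishes only if $r=0$ and
$\chi(p)=1$, the case of a {\em trivial zero}. This includes $r=0$, $\chi=1$. Global
duality gives
\begin{equation}\label{duality}
\det R\Gamma_c(\Z[1/mp],T)\cong\det C(\chi\kappa^{1-r})\otimes\det^{-1}T^+ .
\end{equation}

\begin{prop}\label{explicit}
Suppose $e(M)\neq0$ and put $C=C(\chi\kappa^{1-r})$.
\begin{itemize}
\item[a)] Let $r\leq0$ and $\chi(-1)=(-1)^{r-1}$. Then $C\otimes\Q$ is acyclic, and
$\BK(\chi,r)$ holds if $L^{(p)}(\chi,r)$ generates $\det^{-1}C$.
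\item[b)] Let $r\leq0$ and $\chi(-1)=(-1)^r$. Then $\BK(\chi,r)$ holds if there is
$x\in H^1_f(M^*)$ with $r_\infty(x)=(L^{(p)})'(\chi,r)\,t^\vee(-r)$ such that $r_p(x)$
generates $\det^{-1}C$.
\item[c)] Let $r=1$ and $\chi$ be odd. Then $\BK(\chi,1)$ holds if a generator $z$
of $\det^{-1}C$ satisfies $\langle t_\dR,\exp^*z\rangle\sim e(M)L(\chi^{-1},0)$.
\item[d)] Let $r=1$ and $\chi\neq1$ be even. Suppose that $x\in H^1_f(M)$ has
$r_\infty(x)=-L(\chi,1)t_\dR$ and $\log_px\neq0$. Then $C\otimes\Q$ is acyclic, and
$\BK(\chi,1)$ holds if $e(M)\log_p(x)/t_\dR$ generates $\det^{-1}C$.
\end{itemize}
\end{prop}

\begin{proof}
The exponential is a quasi-isomorphism $\tan(M)_\pf[-1]\to R\Gamma_f(\Q_p,M_\pf)$.
Define $\theta_p'$ like $\theta_p$, but using this map. The trivialization of
$\det[D\xrightarrow{1-\varphi}D]$ by acyclicity sends $v\otimes v^{-1}$ to $e(M)$.
Hence $\theta_p(\delta(M))=\theta'_p(\delta')$ with $\delta'=e(M)^{-1}\delta(M)$. Up
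to sign, $\delta'$ is in the four cases
\[ \frac1{L^{(p)}(\chi,r)},\qquad x^{-1}\otimes t(r)^{-1},\qquad
\frac{2\,t_\dR\otimes t(1)^{-1}}{e(M)L(\chi^{-1},0)},\qquad
\frac{x^{-1}\otimes t_\dR}{e(M)} . \]
In c) we used $L(\chi^{-1},0)=\pm2\tau(\chi^{-1})L(\chi,1)/2\pi i$.

Under \eqref{duality} the map $\theta_p'$ is the trivialization by acyclicity in a).
In b) it is induced by $r_p:H^1_f(M^*)_\pf\cong H^1(C)\otimes\Q$, and in c) by
$\exp^*:H^1(C)\otimes\Q\cong\tan(M)_\pf^\vee$. In d) the complex
$R\Gamma_c(\Z[1/mp],M_\pf)$ is the map of lines
$\log_p:H^1_f(M)_\pf\to\tan(M)_\pf$, so $\theta_p'$ sends $x^{-1}\otimes t_\dR$ to
$t_\dR/\log_px$. The four assertions follow.
\end{proof}

\subsection{The functional equation}

Let $r\geq1$. Local duality gives a triangle
\[ R\Gamma_f(\Q_p,M^*_\pf)\to R\Gamma(\Q_p,M^*_\pf)\to
R\Gamma_f(\Q_p,M_\pf)^\vee[-2]. \]
Cancelling the crystalline terms by the identity maps, we get
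\[ \vartheta:\det^{-1}R\Gamma(\Q_p,M_\pf^*)\cong\tan(M)_\pf^\vee . \]
If $e(M^*)\neq0$, the comparison of trivializations made above shows that
\begin{equation}\label{vartheta}
\vartheta=\pm\, e(M^*)e(M)^{-1}\exp^* .
\end{equation}
The next statement is a formal compatibility; see \cite[\S5]{BF} for general motives.

\begin{prop}\label{fe}
Suppose that a generator $u$ of $\det^{-1}C_p(\chi\kappa^{1-r})$ satisfies
\begin{equation}\label{local}
(r-1)!\,N^{r-1}\langle t_\dR,\vartheta(u)\rangle\sim1 .
\end{equation}
Then $\BK(\chi,r)$ and $\BK(\chi^{-1},1-r)$ are equivalent.
\end{prop}

\begin{proof}
Let $r'\in\{r,r-1\}$ satisfy $\chi(-1)=(-1)^{r'}$. The motivic cohomology cancels in
$\Xi(M^*)\otimes\Xi(M)^{-1}=\tan(M)^\vee\otimes Et(r')$. Up to sign and a power of
$2$, the functional equation reads
\[ L^*(\chi^{-1},1-r)=(r-1)!\,N^{r-1}\tau(\chi^{-1})(2\pi i)^{-r'}L^*(\chi,r). \]
Up to the same factors, therefore,
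\[ \delta(M^*)\otimes\delta(M)^{-1}=((r-1)!\,N^{r-1}t_\dR)^{-1}\otimes t(r'). \]
On the other hand \eqref{duality}, the triangle defining $R\Gamma_c$ and lemma
\ref{bad} give
\[ \det R\Gamma_c(\Z[1/mp],T^*)\otimes\det^{-1}R\Gamma_c(\Z[1/mp],T)\cong
\det^{-1}C_p(\chi\kappa^{1-r})\otimes\Oh t(r'). \]
The two Selmer complexes are dual to each other and cancel, so the quotient of the
two maps $\theta_p$ is $\pm\vartheta^{-1}\otimes1$. Thus \eqref{local} says that
$\delta(M^*)\otimes\delta(M)^{-1}$ maps to a generator.
\end{proof}

\section{Cyclotomic elements}

\subsection{Cyclotomic elements and maximal minors}\label{elements}

In this subsection $m$ is any positive integer prime to $p$. Let $R_m$ be the factor
of $\Z_p[[G_m]]$ on which complex conjugation is $1$. It is finite and free over
$\Z_p[[\Gamma]]$, and
$Q_m=R_m\otimes_{\Z_p[[\Gamma]]}\operatorname{Frac}\Z_p[[\Gamma]]$ is a finite
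product of fields of characteristic zero. Let $\iota$ be the tautological character
of $G_m$ and put
\[ C_m=R\Gamma(\Z[1/mp],R_m(\kappa\iota^{-1})),\qquad F_n=\Q(\zeta_{mp^n})^+ . \]
By Shapiro's lemma $H^i(C_m)=\varprojlim_nH^i(\Oh_{F_n}[1/mp],\mu_{p^n})$. Kummer
theory and the description of the Brauer group give an exact sequence
\begin{equation}\label{brauer}
0\to\Pic(\Oh_{F_n}[1/mp])/p^n\to H^2(\Oh_{F_n}[1/mp],\mu_{p^n})\to
\bigoplus_{v\mid mp}\Z/p^n .
\end{equation}

\begin{defn}
Let $c_m$ be the norm compatible sequence $(1-\zeta_{mp^n})_{n\geq1}$. Its image in
$H^1(C_m)$, also written $c_m$, is the {\em cyclotomic element}.
\end{defn}

\begin{lemma}\label{matrix}
$C_m$ is represented by a matrix $A:R_m^{d+1}\to R_m^d$, placed in degrees $1$ and
$2$, which is surjective over $Q_m$.
\end{lemma}

\begin{proof}
Over each residue field of $R_m$ the coefficients become an odd character. So the
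cohomology lies in degrees $1$ and $2$, and $\dim H^1=\dim H^2+1$ by Tate's Euler
characteristic formula. Take a minimal complex over each local factor of $R_m$, and
add trivial summands to make the sizes equal. By \eqref{brauer} the module $H^2(C_m)$
is torsion over $\Z_p[[\Gamma]]$. Indeed the limit of the class groups is torsion
\cite[\S13.3]{Wa}, and the number of places $v\mid mp$ is bounded.
\end{proof}

Let $z\in R_m^{d+1}$ be the column with $fz=\det\binom Af$ for all rows $f$. Its
entries are the signed maximal minors of $A$. It is a basis of $\ker(A\otimes Q_m)$
and generates the lattice $\det^{-1}C_m$ in this kernel.

\begin{defn}
Define $\lambda_m\in Q_m$ by $c_m=\lambda_mz$. Let $\Phi_i(m)$ be the $i$-th Fitting
ideal of $H^2(C_m)$. It is generated by the minors of $A$ of size $d-i$, and is $R_m$
for $i\geq d$.
\end{defn}

Changing $A$ multiplies $\lambda_m$ by a unit of $R_m$. Since $c_m$ has entries in
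$R_m$,
\begin{equation}\label{start}
\Phi_0(m)\lambda_m\subset R_m .
\end{equation}

\begin{lemma}\label{level}
For $m\mid m'$, the projection $Q_{m'}\to Q_m$ maps $\Phi_i(m')$ into $\Phi_i(m)$ and
$\lambda_{m'}$ into $R_m^\times\lambda_m$.
\end{lemma}

\begin{proof}
We may assume $m'=ml$ with $l$ prime. If $l\mid m$, then $C_{ml}\otimes^LR_m=C_m$ and
$c_{ml}\mapsto c_m$. If $l\nmid m$, put $P=1-\Fr_l^{-1}\in R_m$, where $\Fr_l$ is the
arithmetic Frobenius. It is a unit of $Q_m$. In the localization triangle
\[ C_m\to C_{ml}\otimes^LR_m\to R\Gamma(\F_l,R_m(\iota^{-1}))[-1] \]
the last term is $R_m\xrightarrow{P}R_m$ in degrees $1$ and $2$. So the middle term
is represented by a matrix
\begin{equation}\label{block}
\begin{pmatrix}A&y_l\\0&P\end{pmatrix}.
\end{equation}
Its minors of size $j+1$ are linear combinations of minors of $A$ of size $j$. Its
vector of maximal minors is $\pm(Pz,0)$. The norm relation for cyclotomic units says
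that $c_{ml}$ maps to $Pc_m$, and $P$ cancels.
\end{proof}

\subsection{The Coleman map and $L$-values}

Let $\Wh=\Z[\zeta_m]\otimes\Z_p$ and $K_n=\Q(\zeta_{mp^n})\otimes\Q_p$. Put
$\varphi=(p,1)\in G_m$. Write $\zeta_{mp^n}=\varphi^{-n}(\zeta_m)\xi_n$ with $\xi_n$
of order $p^n$, so that $\xi=(\xi_n)$ is a basis of $\Z_p(1)$. Let $U$ be the limit
under norms of the pro-$p$ parts of the unit groups of the $K_n$. Let $Y$ be the free
$\Z_p$-module on the places of $\Q(\zeta_m)$ above $p$.

We identify a $\Wh$-valued measure $\mu$ on $\Z_p$ with
$\int Z^xd\mu\in\Wh[[Z-1]]$. Extend $\varphi$ to this ring by $Z\mapsto Z^p$, and put
$\partial=Z\,d/dZ$.

\begin{thm}[Coleman \cite{Co}; see {\cite[\S4]{BK}}]\label{coleman}
For $u\in U$ there is a unique $g_u\in\Wh[[Z-1]]^\times$ with
$g_u(\xi_n)=\varphi^n(u_n)$ for all $n\geq1$. The series $\mu_u=(1-\varphi/p)\log g_u$
is a measure on $\Z_p^\times$, and $u\mapsto\mu_u$ fits into an exact sequence of
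$\Z_p[[G_m]]$-modules
\[ 0\to Y(1)\to U\to\Wh[[\Z_p^\times]]\to Y(1)\to0 . \]
\end{thm}

\begin{thm}[Kato {\cite[II, 2.1.7]{Ka}}; see also \cite{CC}]\label{kato}
For $r,n\geq1$ the class of $u\otimes\xi^{\otimes-r}$ in $H^1(K_n,\Q_p(1-r))$ has dual
exponential
\[ \pm\frac{p^{-nr}}{(r-1)!}\,\varphi^{-n}\big((\partial^r\log g_u)(\xi_n)\big)\in K_n . \]
\end{thm}

Let $\rho$ be an $\Ah$-valued character of $G_m$, with components $\rho_0$ on
$(\Z/m)^\times$ and $\rho_p$ on $\Z_p^\times$. Assume that $\rho_0$ is primitive. Then
there is a linear map $\pr:\Wh\to\Oh$ with $\pr(\zeta_m^b)=\rho_0(b)$, defined by
\[ \sum_{b\in(\Z/m)^\times}\rho_0(b)^{-1}\sigma_b(x)=\tau(\rho_0^{-1})\pr(x). \]
As $p\nmid m$, the module $\Wh$ is free of rank one over $\Z_p[(\Z/m)^\times]$. The map
$\pr$ is equivariant and takes the value $1$. So $\mu\mapsto\int\rho_p\,d(\pr\mu)$
induces an isomorphism $\Wh[[\Z_p^\times]]\otimes_\rho\Ah\cong\Ah$.

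\begin{defn}
Put $\Col_\rho(u)=\int\rho_p\,d(\pr\mu_u)$. Let $u(\rho)\in H^1(C_p(\kappa\rho^{-1}))$
and $c(\rho)\in H^1(C(\kappa\rho^{-1}))$ be the images of $u$ and $c_m$ under change of
coefficients along $\rho$.
\end{defn}

For $m>1$ the element $c_m$ consists of units. Up to a root of unity its Coleman series
is $1-\zeta_mZ$. For $m=1$ and $\rho\neq1$ we evaluate a $\rho$-equivariant map on
$c_1$ by applying it to $(\sigma-1)c_1\in U$ and dividing by $\rho(\sigma)-1\neq0$.

\begin{lemma}\label{values}
Let $r\geq1$, $\rho=\chi^{-1}\kappa^r$ and $M=V(\chi)(r)$. There is a
$\rho$-equivariant map $\CW:U\to\Oh$ with $\CW(c_m)=-L(\chi^{-1},1-r)$ and
\[ \Col_\rho(u)=e(M^*)\CW(u),\qquad
\langle t_\dR,\exp^*u(\rho)\rangle=\frac{\epsilon\, e(M)\CW(u)}{(r-1)!\,N^{r-1}}, \]
where $\epsilon\in\Oh^\times$ does not depend on $u$.
\end{lemma}

\begin{proof}
View the component $\chi_p$ of $\chi$ as a function on $\Z_p$. It is the constant $1$
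if $a=0$, and vanishes on $p\Z_p$ otherwise; likewise for $\chi_p^{-1}$. Let $\nu$ be
the measure $\pr(\partial^r\log g_u)$ and put $\CW(u)=\int\chi_p^{-1}d\nu$. We have
$x^r\mu_u=(1-p^{r-1}\varphi)\partial^r\log g_u$. Comparing supports gives
\[ \nu|_{\Z_p^\times}=x^r\pr\mu_u,\qquad\nu(p\Z_p)=\rho_0(p)p^{r-1}\nu(\Z_p). \]
This proves the formula for $\Col_\rho$.

Apply theorem \ref{kato} with $n=\max(a,1)$. The map $\exp^*$ turns corestriction into
trace. So, up to a constant unit,
\[ \exp^*u(\rho)=\frac{p^{-nr}\tau(\rho_0^{-1})}{(r-1)!}
\Big(\int\sum_{b\in(\Z/p^n)^\times}\chi_p(b)\xi_n^{bx}\,d\nu(x)\Big)\,t^\vee . \]
If $a\geq1$, the inner sum is $\chi_p^{-1}(x)$ times a Gauss sum of $\chi_p$. If $a=0$,
the integral is $p\nu(p\Z_p)-\nu(\Z_p)=\chi^{-1}(p)p^re(M)\CW(u)$. In both cases we get
a constant unit times $p^{-ar}\tau(\chi)e(M)\CW(u)t^\vee/(r-1)!$. Pair this with
$t_\dR=\tau(\chi^{-1})t$ and use $N\sim p^a$.

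Finally $\partial\log(1-\zeta_mZ)=\sum_{b=1}^N\zeta_m^bZ^b/(Z^N-1)$. Apply $\pr$, twist
by $\chi_p^{-1}$ and put $Z=\exp(v)$. The result is
\[ \sum_{b=1}^N\frac{\chi^{-1}(b)\exp(bv)}{\exp(Nv)-1}
=\sum_{j\geq0}B_{j,\chi^{-1}}\frac{v^{j-1}}{j!} . \]
As $\partial=d/dv$, we get $\CW(c_m)=B_{r,\chi^{-1}}/r=-L(\chi^{-1},1-r)$. For $m=1$,
applying $\sigma-1$ removes the pole and multiplies the coefficient of $v^{r-1}$ by
$\rho(\sigma)-1$, so the result is the same.
\end{proof}

Let $\rho$ be even, and the product of a Dirichlet character and a power of $\kappa$.
The Kubota-Leopoldt function $\Lh(\rho_\Lambda)\in\operatorname{Frac}\Lambda$ is
characterized by taking the value $L^{(p)}(\eta,1-k)$ wherever $\rho_\Lambda$
specializes to $\eta\kappa^k$ with $\eta$ of finite order and $k\geq1$. It is not zero.
By the lemma,
\begin{equation}\label{colc}
\Lh(\rho_\Lambda)=-\Col_{\rho_\Lambda}(c_m).
\end{equation}
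For $\rho\neq1$ its augmentation is $\Lh(\rho)=-\Col_\rho(c_m)$.

\subsection{The local determinant}

\begin{prop}\label{locdet}
Let $\rho$ be $\Oh$-valued, with $\rho_0$ primitive.
\begin{itemize}
\item[a)] Over $\operatorname{Frac}\Lambda$ the cohomology of
$C_p(\kappa\rho_\Lambda^{-1})$ is a line in degree $1$, spanned by the classes
$u(\rho_\Lambda)$. The map $u(\rho_\Lambda)\mapsto\Col_{\rho_\Lambda}(u)$ identifies
$\det^{-1}C_p(\kappa\rho_\Lambda^{-1})$ with $\Lambda$.
\item[b)] If neither $\rho$ nor $\kappa\rho^{-1}$ is trivial on the decomposition group
at $p$, the same holds with $\rho,\Oh$ in place of $\rho_\Lambda,\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
The complex $R\Gamma(\Q_p,\Z_p[[G_m]](\kappa\iota^{-1}))$ has $H^0=0$ and $H^2=Y$, and
its $H^1$ is an extension of $Y$ by $U$. So there are morphisms
\[ R\Gamma(\Q_p,\Z_p[[G_m]](\kappa\iota^{-1}))\longleftarrow U[-1]\longrightarrow
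\Wh[[\Z_p^\times]][-1]. \]
The cohomology of their cones consists of two copies of $Y$, respectively $Y(1)$, in
adjacent degrees. Extend scalars along $\rho_\Lambda$ to $\Lambda_\qf$, where $\qf$ has
height one. If $p\notin\qf$ this extension is flat, and the two copies are torsion
modules whose lengths cancel. If $p\in\qf$ the cones become acyclic, because $\gamma-1$
and $\gamma-\kappa(\gamma)$ become units. This proves a).

In the situation of b) the cones also become acyclic when $\qf$ is the augmentation
ideal. So we may reduce a) modulo this ideal.
\end{proof}

\section{The main conjecture}

\subsection{Statement}

\begin{thm}[Main conjecture]\label{mc}
Let $\rho=\eta\kappa^k$ be even, where $\eta$ is any Dirichlet character and $k\in\Z$.
\begin{itemize}
\item[a)] Over $\operatorname{Frac}\Lambda$ the cohomology of
$C(\kappa\rho_\Lambda^{-1})$ is a line in degree $1$, and $c(\rho_\Lambda)$ generates
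$\det^{-1}C(\kappa\rho_\Lambda^{-1})$.
\item[b)] The cohomology of $C(\rho_\Lambda)$ is torsion, and $\Lh(\rho_\Lambda)$
generates $\det^{-1}C(\rho_\Lambda)$.
\end{itemize}
\end{thm}

\rem These are the two forms of the conjecture in \cite{HK}. The complexes compute the
Iwasawa cohomology, along the cyclotomic $\Z_p$-extension, of the odd representation
$\Oh(\kappa\rho^{-1})$ and the even representation $\Oh(\rho)$. In b) the group $\Gamma$
acts contragrediently. By lemma \ref{bad} it makes no difference that \cite{HK} works
over $\Z[1/p]$ with the direct image sheaf.

\subsection{Auxiliary primes}\label{aux}

For a prime $q\mid mp$ let $I_q\subset R_m$ be the ideal generated by the elements
$g-1$, with $g$ in the decomposition group at $q$. We call an element of $Q_m$
{\em integral} if it lies in $R_m$.

\begin{lemma}\label{remove}
Let $m=m_0l^j$, with $l\nmid m_0$ a prime and $j\geq1$, and let $x\in Q_m$. If
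$I_lx\subset R_m$ and the image of $x$ in $Q_{m_0}$ is integral, then $x$ is integral.
\end{lemma}

\begin{proof}
We have $\Z_p[[G_m]]=S[H]$, where $S=\Z_p[[G_{m_0}]]$ and $H=(\Z/l^j)^\times$ is the
inertia group. Write $x=\sum_{h\in H}x_hh$ with fractions $x_h$ of $S$. Every $(h-1)x$
is integral, so all $x_h$ have the same class $\bar x$ modulo $S$. This class is killed
by $P=1-\Fr_l^{-1}$. It is also killed by $\#H$, because $\sum x_h\in S$.

Now $P$ divides a non-zero element of $\F_p[[\Gamma]]$ in $S/p$, and $S/p$ is free over
$\F_p[[\Gamma]]$. So $P$ is not a zero divisor modulo any power of $p$. It kills the
element $\#H\cdot x_h$ of $S/\#H\,S$, which is therefore zero. Hence $x_h\in S$.
\end{proof}

Fix $m$, write $R=R_m$, and fix a matrix $A$ as in lemma \ref{matrix}. For a prime
$l\nmid mp$ let $\Delta=\langle\sigma\rangle$ be the $p$-part of $(\Z/l)^\times$. Then
$R[\Delta]$ is a direct factor of $R_{ml}$. In this factor $I_l=(X,P)$, where
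\[ X=\sigma-1,\qquad P=1-\Fr_l^{-1}\in R . \]
For $n\geq1$ let $\Rb=(\Z/p^n)[\Gal(F_n/\Q)]$. The ring $R$ is the limit of these finite
quotients. If $l\equiv1\bmod mp^n$, then $X$, $P$ and $\#\Delta$ all vanish under
$R[\Delta]\to R\to\Rb$. Put $\af=\prod_{q\mid mp}I_q\subset R$ and $\ee=(0,\dots,0,1)$.

\begin{lemma}\label{border}
Let $f\in R^{d+1}$ be a row, $y\in\af R^d$ a column, and $n\geq1$. There are a prime
$l\equiv1\bmod mp^n$ and a generator $\sigma$ of $\Delta$ such that
$C_{ml}\otimes R[\Delta]$ is represented by a $(d+1)\times(d+2)$ matrix
\[ A'=\begin{pmatrix}B\\Xw+P\ee\end{pmatrix}. \]
Here $B\equiv(A\ \ *)\bmod X$, and over $\Rb$ the block $B$ becomes $(A\ \ y)$ and the
row $w$ becomes $(f\ \ *)$.
\end{lemma}

\begin{proof}
{\em Choice of $l$.} Put $F=F_n$ and $L=F(\mu_{p^n})=\Q(\zeta_{mp^n})$. The finite module
\[ \Omega=\ker(A\otimes\Rb)=H^1(\Oh_F[1/mp],\mu_{p^n}) \]
embeds into $L^\times/L^{\times p^n}$, as $[L:F]=2$. So
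$\Gal(L(\Omega^{1/p^n})/L)=\Hom(\Omega,\mu_{p^n})$, and complex conjugation acts on this
group by $-1$. Let $F'$ be the $p$-Hilbert class field of $F$. Complex conjugation acts
trivially on $\Gal(LF'/L)=\Cl(F)\otimes\Z_p$. As $p$ is odd, the two extensions of $L$
are linearly disjoint.

The ideal $\af$ kills the last term of \eqref{brauer}. So the class of $y$ in
$\operatorname{coker}(A\otimes\Rb)$ comes from $\Cl(F)$. Fix an isomorphism
$\mu_{p^n}\cong\Z/p^n$. By Chebotarev's theorem there are a prime $l\nmid mp$ split in
$L$ and a prime $\lf\mid l$ of $L$ with the following properties.
\begin{itemize}
\item[(i)] The Gysin class of $\lf\cap F$ in $H^2(\Oh_F[1/mp],\mu_{p^n})$ is the class
of $y$.
\item[(ii)] For every $u\in\Omega$, the $p^n$-th power residue symbol of $u$ at $\lf$ is
the coefficient of $1$ in $fu\in\Rb$.
\end{itemize}
We use $\lf$ to identify the cohomology over $\F_l$ in \eqref{block}. The column $y_l$
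represents the Gysin map, so (i) says that $y_l\equiv y$ modulo the image of
$A\otimes\Rb$. An $\Rb$-linear map $\Omega\to\Rb$ is determined by its coefficient of
$1$. So (ii) says that the restriction map $\Omega\to H^1(\F_l,\Rb(1))=\Rb$ is
$u\mapsto fu$.

{\em The matrix.} As $X$ lies in the radical of $R[\Delta]$, the presentation
\eqref{block} lifts to a presentation $A'$ of $C_{ml}\otimes R[\Delta]$. Indeed, over a
local ring a finite free complex is the sum of a minimal one and trivial summands, and a
quasi-isomorphism of minimal complexes is an isomorphism. The last row of $A'$ is
congruent to $P\ee$ modulo $X$, so it has the form $Xw+P\ee$.

Pass to the quotient $\Rb[X]/(X^2)$ of $R[\Delta]$. For $u\in\Omega$, the vector
$A'(u,0)$ is $X$ times a representative of the Bockstein of $u$. The last coordinate of
this representative is $w\cdot(u,0)$, and it is the residue at $l$ of the Bockstein. The
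Bockstein is $\pm\psi\cup u$, where $\psi:\Delta\to\Z/p^n$ sends $\sigma$ to $1$. At $l$
the class $u$ is unramified and $\psi$ is totally ramified. So the residue of $\psi\cup u$
is the restriction of $u$ to $\F_l$, multiplied by a fixed unit of $\Z/p^n$. With a
suitable $\sigma$ we get $w\cdot(u,0)=fu$ for all $u\in\Omega$.

The ring $\Rb$ is self-injective. Hence, over $\Rb$, the first $d+1$ entries of $w$ differ
from $f$ by a combination of the rows of $A$. Lift the coefficients, and subtract $X$
times the corresponding combination of the upper rows of $A'$ from its last row. Then add
a combination of the first $d+1$ columns to the last column so that $y_l$ becomes $y$
over $\Rb$. Both operations preserve the shape of $A'$.
\end{proof}

\subsection{The divisibility}\label{div}

\begin{prop}\label{induction}
For all $i\geq0$ and all $m$ prime to $p$,
\[ I_p^i\,\Phi_i(m)\,\lambda_m\subset R_m . \]
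\end{prop}

\begin{proof}
The case $i=0$ is \eqref{start}. Assume the assertion for $i$ and all $m$. Fix $m$ and
write $\lambda=\lambda_m$, $c=c_m$. We first show that
\begin{equation}\label{step}
\af\,I_p^i\,\Phi_{i+1}(m)\,\lambda\subset R .
\end{equation}
We may assume $i<d$. Let $A_0$ be a square submatrix of $A$ of size $d-i$, and let
$s\in I_p^i$. By hypothesis
\begin{equation}\label{hyp}
s\det(A_0)\lambda\in R .
\end{equation}
Let $y\in\af R^d$, and let $f$ be a row such that $fz$ is not a zero divisor. Write $y_0$
and $f_0$ for their parts in the rows and columns of $A_0$. For a given $n$ choose $l$
and $A'$ as in lemma \ref{border}. Let $\lambda'$ be the component of $\lambda_{ml}$ in
$Q_m[\Delta]$. By lemma \ref{level} we may scale it by a unit so that its augmentation is
$\lambda$.

Put
\[ \beta=\det\begin{pmatrix}B\\w\\\ee\end{pmatrix}\in R[\Delta]. \]
Then $X\beta=\det\binom{A'}{\ee}$ and $P\beta=-\det\binom{A'}{w}$ are combinations of the
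maximal minors of $A'$. The augmentation of $\beta$ is $f'z$, for a row $f'$ which equals
$f$ over $\Rb$. By \eqref{start} and lemma \ref{remove}, $\beta\lambda'$ is integral.
The images of $\beta$ and $\beta\lambda'$ in $\Rb$ are $fz$ and $fc$.

Now take the minor of $A'$ formed by the rows and columns of $A_0$ together with the last
row and the last column. By linearity in the last row it equals $X\alpha_1+P\alpha_2$,
where $\alpha_2\equiv\det A_0\bmod X$, and where $\alpha_1$ has image
\begin{equation}\label{expand}
\det\begin{pmatrix}A_0&y_0\\f_0&b\end{pmatrix}=b\det A_0-f_0\adj(A_0)y_0
\end{equation}
in $\Rb$, for some $b\in\Rb$. This minor has size $(d+1)-i$, so the induction hypothesis
applies to it at level $ml$. Lift $s$ to $s'\in I_p^i\subset R[\Delta]$. Then
$s'(X\alpha_1+P\alpha_2)\lambda'$ is integral. Its augmentation lies in $PR$ by
\eqref{hyp}. Hence
\[ s'(X\alpha_1+P\alpha_2)\lambda'=Xh_1+Ph_2\qquad\text{with }h_1,h_2\in R[\Delta]. \]
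Multiplying by $\beta$, we find
\[ X\big(s'\alpha_1\cdot\beta\lambda'-\beta h_1\big)\in P\,R[\Delta]. \]
An element of $(R/P)[\Delta]$ killed by $X$ has all its coefficients equal, so its
augmentation is divisible by $\#\Delta$. Thus the expression in brackets vanishes in
$\Rb$. In other words, the image of $s\alpha_1\cdot fc$ lies in $(fz)\Rb$.

By \eqref{hyp} we have $s\det(A_0)\cdot fc\in(fz)R$, so the term with $b$ in
\eqref{expand} can be dropped. We conclude that the element
\[ s\,f_0\adj(A_0)y_0\cdot fc\ \in R \]
maps into $(fz)\Rb$. This element does not depend on $n$, and the ideal $(fz)R$ is
closed. So it lies in $(fz)R$. Dividing by $fz$ gives
\[ s\,f_0\adj(A_0)y_0\cdot\lambda\in R . \]

The last statement is additive in $f$, and so holds for every row $f$. Indeed, by lemma
\ref{matrix} there is a row $f_1$ with $f_1z\in Q_m^\times$, and then
$(f+jf_1)z\in Q_m^\times$ for almost all $j\in\Z$. Take for $f$ a basis vector and for $y$
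a basis vector times an element of $\af$. Every minor of $A$ of size $d-i-1$ is, up to
sign, an entry of some $\adj(A_0)$. This proves \eqref{step}.

Finally let $x\in I_p^{i+1}\Phi_{i+1}(m)\lambda_m$. By \eqref{step} we have
$\big(\prod_{q\mid m}I_q\big)x\subset R_m$. We use induction on the number of primes
dividing $m$. By lemma \ref{level}, $x$ then has integral image at every level obtained by
deleting a prime from $m$, and so do its multiples. Lemma \ref{remove} removes the factors
$I_q$ one at a time.
\end{proof}

\begin{thm}\label{integral}
For all $m$ prime to $p$, the element $\lambda_m$ lies in $R_m$.
\end{thm}

\begin{proof}
The case $i=d$ of the proposition gives $I_p^d\lambda_m\subset R_m$. As $\gamma-1\in I_p$,
the element $\lambda_m$ has a class $\bar\lambda_m$ in
\[ J_m=R_m[(\gamma-1)^{-1}]/R_m , \]
which is a free $\Z_p$-module. The element $\varphi=(p,1)\in G_m$ lies in the
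decomposition group at $p$, so a power of $\varphi-1$ kills $\bar\lambda_m$. Since
$\varphi$ has finite order and $J_m$ is torsion free, $\varphi$ fixes $\bar\lambda_m$.

For large $n$ let $l$ be a prime factor of $(p^{p^n}-1)/(p^{p^{n-1}}-1)$. Then $p$ has
order $p^n$ modulo $l$, and $l\nmid mp$. Let $j$ be the order of $p$ modulo $m$. At level
$ml$ the element $\varphi^j$ lies in $\Delta$ and has order $p^n/\gcd(p^n,j)$. It fixes the
component of $\bar\lambda_{ml}$ in $J_m[\Delta]$. So the augmentation of this component is
divisible by that order. The augmentation is a unit multiple of $\bar\lambda_m$. As $n$ is
arbitrary, $\bar\lambda_m=0$.
\end{proof}

\subsection{Proof of the main conjecture}

Let $\rho$ be as in theorem \ref{mc}, and let $m$ be the prime-to-$p$ part of its
conductor. The map $\rho_\Lambda:R_m\to\Lambda$ is injective on $\Z_p[[\Gamma]]$. So the
matrix $\rho_\Lambda(A)$, which represents $C(\kappa\rho_\Lambda^{-1})$, has rank $d$, and
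\begin{equation}\label{first}
\Lambda\,c(\rho_\Lambda)=\rho_\Lambda(\lambda_m)\det^{-1}C(\kappa\rho_\Lambda^{-1}).
\end{equation}
Global duality gives a triangle
\[ R\Hom_\Lambda(C(\rho_\Lambda),\Lambda)[-3]\to C(\kappa\rho_\Lambda^{-1})\to
\bigoplus_{q\mid mp}R\Gamma(\Q_q,\Lambda(\kappa\rho_\Lambda^{-1})). \]
By lemma \ref{bad}, proposition \ref{locdet} a) and \eqref{colc}, the second arrow is an
isomorphism over $\operatorname{Frac}\Lambda$. So $C(\rho_\Lambda)$ has torsion cohomology.
Taking determinants, we see that $\Col_{\rho_\Lambda}$ maps
$\det^{-1}C(\kappa\rho_\Lambda^{-1})$ onto $\det^{-1}C(\rho_\Lambda)$. Thus \eqref{first}
becomes
\begin{equation}\label{second}
\Lambda\,\Lh(\rho_\Lambda)=\rho_\Lambda(\lambda_m)\det^{-1}C(\rho_\Lambda).
\end{equation}
If $C(\rho)\otimes\Q$ is acyclic, then so is the localization of $C(\rho_\Lambda)$ at the
augmentation ideal. In that case \eqref{second} specializes to
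\begin{equation}\label{special}
\Oh\,\Lh(\rho)=\rho(\lambda_m)\det^{-1}C(\rho).
\end{equation}
By \eqref{first} and \eqref{second}, theorem \ref{mc} follows from the next result.

\begin{thm}\label{unit}
For all $m$ prime to $p$, the element $\lambda_m$ is a unit of $R_m$.
\end{thm}

\begin{proof}
Let $\psi$ be a character of order $p$ and conductor $p^2$. Every homomorphism
$R_m\to\overline\F_p$ is the reduction of a character $\rho_\eta=\eta\psi\kappa$, with $\eta$
odd and of order prime to $p$. Let $m_\eta$ be the prime-to-$p$ part of the conductor of
$\eta$. By lemma \ref{level} and theorem \ref{integral}, it suffices to show that
$\rho_\eta(\lambda_{m_\eta})$ is a unit.

Let $L_0$ be an imaginary abelian field of degree prime to $p$, and let $L_1$ be its
compositum with the field cut out by $\psi$. For $L=L_0,L_1$ put
$C_L=R\Gamma(\Oh_L[1/p],\Z_p(1))^-$, and let $Y_L$ be the free $\Z_p$-module on the places
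above $p$. Kummer theory and class field theory give an exact sequence
\[ 0\to\mu_{p^\infty}(L)\to H^1(C_L)\to Y_L^-\to(\Cl(L)\otimes\Z_p)^-\to
H^2(C_L)\to Y_L^-\to0 . \]
The norm maps the sequence for $L_1$ to that for $L_0$. It is bijective on both terms
$Y^-$, because $L_1/L_0$ is totally ramified above $p$. So the fibre $C'$ of
$C_{L_1}\to C_{L_0}$ has finite cohomology, and
\begin{equation}\label{cnf}
\sum_i(-1)^i\operatorname{length}H^i(C')
=v_p\Big(\frac{h^-(L_1)/\#\mu(L_1)}{h^-(L_0)/\#\mu(L_0)}\Big)
=\sum_\eta v_p\Big(\prod_{j=1}^{p-1}L(\eta\psi^j,0)\Big).
\end{equation}
Here $\eta$ runs through the odd characters of $L_0$, and the second equality is the
formula for the relative class number \cite[Theorem 4.17]{Wa}.

Let $\Oh_0$ be the unramified extension of $\Z_p$ generated by the values of these $\eta$.
Take $\Oh=\Oh_0[\mu_p]$, with normalized valuation $v$. The augmentation ideal of
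$\Z_p[\Z/p]$ is isomorphic to $\Z_p[\mu_p]$, so
\[ C'\otimes\Oh_0\cong\bigoplus_\eta C(\rho_\eta). \]
Inverting $m_\eta$ is harmless here, since inertia at a prime dividing $m_\eta$ acts by a
non-trivial character of order prime to $p$.

We have $\Lh(\rho_\eta)=L(\eta\psi,0)$, and its norm to $\Oh_0[1/p]$ is the product in
\eqref{cnf}. So the right side of \eqref{cnf} is $\sum_\eta v(\Lh(\rho_\eta))$. By
\eqref{special} the left side is the same sum minus
$\sum_\eta v(\rho_\eta(\lambda_{m_\eta}))$. The terms of this last sum are non-negative, so
they all vanish.
\end{proof}

\rem Theorem \ref{unit} says that $c_m$ is a basis of $\det^{-1}_{R_m}C_m$. This is the plus
part of the equivariant main conjecture of \cite{BG}.

\medskip
We record what will be used below. For $\rho$ as in theorem \ref{mc}:
\begin{gather}
\text{if $c(\rho)\neq0$, then it generates $\det^{-1}C(\kappa\rho^{-1})$;}\label{desc1}\\
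\text{if $C(\rho)\otimes\Q$ is acyclic, then $\Lh(\rho)$ generates $\det^{-1}C(\rho)$.}
\label{desc2}
\end{gather}
The second statement is \eqref{special}. For the first, $c(\rho)$ is a unit times the vector
of maximal minors of $\rho(A)$, and $\rho(A)$ has rank $d$ if this vector is not zero.

\section{Proof of the Bloch-Kato conjecture}

\subsection{The case $r\leq0$ without trivial zeros}

\begin{thm}[Beilinson \cite{Be}, with \cite{Ne,Es}; Huber-Wildeshaus {\cite[9.7]{HW}}]
\label{bhw}
Let $k\geq2$ and $N'\geq3$. There is $b_k\in K_{2k-1}(\Q(\zeta_{N'}))\otimes\Q$ whose
regulator at the embedding $\sigma_j$ is $-\Li_k(\zeta_{N'}^j)\in\C/\R(k)$, and for which
\[ r_p(b_k)=\frac{\pm1}{(k-1)!\,N'^{\,k-1}}
\Big(\sum_{\omega^{p^n}=\zeta_{N'}}(1-\omega)\otimes(\omega^{N'})^{\otimes(k-1)}\Big)_n . \]
\end{thm}

For $k=1$ the element $b_1=1-\zeta_{N'}$ satisfies the same formulas.

\begin{prop}\label{negative}
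$\BK(\chi,r)$ holds if $r\leq0$ and $e(M)\neq0$.
\end{prop}

\begin{proof}
Put $k=1-r$. If $\chi(-1)=(-1)^k$, then $\Lh(\chi\kappa^k)=L^{(p)}(\chi,r)$. The claim
follows from \eqref{desc2} and proposition \ref{explicit} a).

Let $\chi(-1)=(-1)^r$. Take $N'=mp^{\max(a,1)}$ and
\[ x=(k-1)!\,N'^{\,k-1}\sum_{j\in(\Z/N')^\times}\sigma_j(b_k)\otimes\chi(j)t^\vee
\ \in H^1_f(M^*). \]
For $k=1$ this lies in $H^1_f$ because $\chi\neq1$ and the divisor of $1-\zeta_{N'}$ is
Galois invariant. Since $p\mid N'$, the roots $\omega$ in theorem \ref{bhw} are the
conjugates of $\zeta_{N'p^n}$ over $\Q(\zeta_{N'})$. Hence
$r_p(x)=\pm c(\chi^{-1}\kappa^r)$.

Hurwitz's formula gives
\[ L^{(p)}(\chi,1-s)=\frac{N'^{\,s-1}\Gamma(s)}{(2\pi)^s}
\big(e^{-\pi is/2}+\chi(-1)e^{\pi is/2}\big)
\sum_{j\in(\Z/N')^\times}\chi(j)\Li_s(\zeta_{N'}^j). \]
The bracket vanishes at $s=k$. Differentiating there, we get
\[ r_\infty(x)=\pm2(L^{(p)})'(\chi,r)\,t^\vee(-r). \]
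This is not zero, because the $L$-function has a simple zero at $r$. So $r_p(x)\neq0$. Apply
\eqref{desc1} and proposition \ref{explicit} b) to $\pm x/2$.
\end{proof}

\subsection{Passage from $1-r$ to $r$}

\begin{prop}\label{positive}
For all $\chi$ and all $r\geq1$, the assertions $\BK(\chi,r)$ and $\BK(\chi^{-1},1-r)$ are
equivalent.
\end{prop}

\begin{proof}
We check \eqref{local}. Let $\rho=\chi^{-1}\kappa^r$, and suppose first that $e(M^*)\neq0$.
By \eqref{vartheta} and lemma \ref{values}, the linear form
$(r-1)!\,N^{r-1}\langle t_\dR,\vartheta(\cdot)\rangle$ is a unit multiple of
$u(\rho)\mapsto\Col_\rho(u)$. So \eqref{local} is proposition \ref{locdet} b).

Otherwise $r=1$ and $\chi(p)=1$. Then $T^*=\Oh$ is locally trivial, and $N$ and
$\tau(\chi^{-1})$ are units. The complex $R\Gamma_f(\Q_p,E_\pf)$ is
$[E_\pf\xrightarrow{0}E_\pf]$. The element $1$ in degree $1$ is the unramified homomorphism
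sending Frobenius to $\pm1$, as one sees by solving $(1-\varphi)x=1$ in the Witt vectors of
$\overline\F_p$. So the trivialization by the identity is the one given by the lattice
$R\Gamma(\F_p,\Oh)$. The cone of $R\Gamma(\F_p,\Oh)\to R\Gamma(\Q_p,\Oh)$ is free of rank
one in degree $1$, with basis $p^{-1}\log\kappa$. We have $\exp^*(\log\kappa)=\pm1$ by
\cite[II, 1.4.1]{Ka}. Thus $\langle t_\dR,\vartheta(u)\rangle\sim p^{-1}/(1-p^{-1})\sim1$.
\end{proof}

\subsection{Trivial zeros and end of the proof}\label{zeros}

By propositions \ref{negative} and \ref{positive}, it remains to treat the characters with
$\chi(p)=1$, at either $r=0$ or $r=1$. For these $N=m$.

\medskip
\noindent{\em The case of odd $\chi$, at $r=1$.} Let $\rho=\chi^{-1}\kappa$. As $m>1$,
lemma \ref{values} applies to $u=c_m$ and gives
\[ \langle t_\dR,\exp^*c(\rho)\rangle\sim e(M)L(\chi^{-1},0)\neq0 . \]
By \eqref{desc1} the class $c(\rho)$ generates $\det^{-1}C(\chi)$. Apply proposition
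\ref{explicit} c).

\medskip
\noindent{\em The case of even $\chi\neq1$, at $r=1$.} Let
$x=\sum_b(1-\zeta_N^b)\otimes\chi^{-1}(b)t\in H^1_f(M)$. Dirichlet's formula says that
$r_\infty(x)=-L(\chi,1)t_\dR$, so $x\neq0$. By Brumer \cite{Br}, the $p$-adic logarithm is
injective on $\Z[\zeta_N]^\times\otimes\Q_p$, so $\log_px\neq0$. Evaluating $\mu_{c_m}$ at
$Z=1$ gives
\[ -\Lh(\chi)=\pr\big((1-\varphi/p)\log_p(1-\zeta_N)\big)=e(M)\log_p(x)/t_\dR . \]
Apply \eqref{desc2} and proposition \ref{explicit} d).

\medskip
\noindent{\em The case $\chi=1$, at $r=0$.} The complex $R\Gamma(\Z[1/p],\Oh)$ has $H^0=\Oh$
and $H^1=\Oh\,p^{-1}\log\kappa$. Its $H^2$ vanishes by the Euler characteristic formula. So
it has the same cone over $\Oh[0]$ as $R\Gamma(\Q_p,\Oh)$ has over $R\Gamma(\F_p,\Oh)$. Hence
the triangle defining $\theta_p$ has the integral form
\[ R\Gamma_c(\Z[1/p],\Oh)\to\Oh\to\Oh\oplus R\Gamma(\F_p,\Oh). \]
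Therefore $\BK(1,0)$ says that $\zeta(0)=-1/2$ is a unit at $p$, which is true.

\medskip
This completes the proof of theorem \ref{main}.\qed

\end{document}
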